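\documentclass[10pt,oneside]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\title{Galois points for a normal hypersurface in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathcal G}

\begin{document}
\begin{abstract}
We classify the configurations of Galois points for a normal hypersurface $X\subset\PP^{n+1}$ of degree $d\ge 4$ in any characteristic.
Join two inner, or two outer, Galois points when their Galois groups do not commute.
If $X$ is not a cone, then each connected component with more than one point is a linear, orthogonal, unitary or symplectic geometry over a finite field, or belongs to one of two explicit exceptional types.
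We deduce that a finite set of inner or outer Galois points has at most $(d-1)^{2n+1}$ elements unless $X$ is Hermitian, and we find the maximal numbers for smooth hypersurfaces in every dimension, degree and characteristic.
We also list the degrees in which a hypersurface other than a cone can have infinitely many Galois points.
In degree $p^e$, every affine variety of positive dimension occurs as the set of outer Galois points.
\end{abstract}
\maketitle

\section{Introduction}
We work over an algebraically closed field $K$ of characteristic $p\ge0$.
A \emph{power of $p$} always means $p^e$ with $p>0$ and $e\ge1$.
Put $V=K^{n+2}$ with $n\ge1$, and let $X\subset\PP(V)=\PP^{n+1}$ be a normal hypersurface, defined by a form $F$ of degree $d\ge4$.
Normality amounts to $\dim{\rm Sing}(X)\le n-2$.
Following Yoshihara (\cite{MY,Y1}), we call a point $P\notin{\rm Sing}(X)$ a \emph{Galois point} if the projection from $P$ makes $K(X)$ a Galois extension of $K(\PP^n)$, and we write $G_P$ for the Galois group.
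The \emph{inner} Galois points are those on $X$, and they form the set $\Delta(X)$.
The others are \emph{outer}, and they form the set $\Delta'(X)$.

The basic problem of the subject is to describe these two sets.
For $p=0$ it was solved by Yoshihara for smooth hypersurfaces (\cite{Y1,Y2}) and by Fukasawa and Takahashi for normal ones (\cite{FT}).
There the number of Galois points is at most linear in $n$ unless $X$ is a cone.
Fukasawa and Takahashi also showed that this fails for $p>0$ in two ways.
First, extending a theorem of Homma (\cite{Ho}), they proved that the Galois points for the Fermat hypersurface of degree $r+1$, with $r$ a power of $p$, are exactly the $\FF_{r^2}$-rational points.
We call a hypersurface \emph{Hermitian} if it is projectively equivalent to this one.
Second, they found a normal surface which is not a cone and has infinitely many Galois points.
For $p>0$ and $n=1$ the problem was settled by Fukasawa (\cite{F1}).
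For $p>0$ and $n\ge2$, the group and the equation at a single Galois point have been described (\cite{FT,HINS}), and so have the hypersurfaces with an $n$-dimensional set of Galois points (\cite{F2}).
The number of Galois points, however, was not known even for outer points of smooth hypersurfaces with $p\nmid d(d-1)$; see \cite[Section 4]{LT}.

In this article we treat normal hypersurfaces in all characteristics.
Throughout, the pair $(\GG,m)$ stands for either $(\Delta'(X),d)$ or $(\Delta(X),d-1)$, so that $\#G_P=m$ for $P\in\GG$.
Two distinct points $P,Q\in\GG$ are \emph{adjacent} if $G_P$ and $G_Q$ do not commute elementwise.
A \emph{block} is a connected component of the resulting graph on $\GG$.
The main result classifies the blocks.
In its statement $r$ is a power of $p$, and $\Lambda^\perp$ is the radical of the form $h$ on $\Lambda$.

\begin{theorem}\label{Blocks}
Assume that $X$ is not a cone, and let $B\subset\GG$ be a block with more than one point.
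Then one of the following holds, the last four being possible only for $\GG=\Delta(X)$.
\begin{itemize}
\item[(L)] $m=r^k-r^{k-1}$ and, in suitable coordinates, $B$ is the set of $\FF_r$-rational points of a coordinate subspace $\PP^{j-1}$, where $2\le j\le k$.
\item[(O)] $m=2r^k$ with $k\ge1$, and $B=\{[v]\mid v\in\Lambda\setminus\Lambda^\perp,\ \nu(v)\ne0\}$ for an $\FF_r$-subspace $\Lambda\subset V$ with a quadratic form $\nu$, whose polar form is $h$.
\item[(U)] $m=(r+1)r^{2k}$ with $k\ge0$, and $B=\{[v]\mid v\in\Lambda,\ h(v,v)\ne0\}$ for an $\FF_{r^2}$-subspace $\Lambda\subset V$ with a Hermitian form $h$.
\item[(H)] $d=r+1$, and $B=\{[v]\mid v\in\Lambda\setminus\Lambda^\perp,\ h(v,v)=0\}$ for an $\FF_{r^2}$-subspace $\Lambda\subset V$ with a Hermitian form $h$.
\item[(S)] $p=2$, $d=r+1$, and $B=\{[v]\mid v\in\Lambda\setminus\Lambda^\perp\}$ for an $\FF_r$-subspace $\Lambda\subset V$ with an alternating form $h$.
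\item[(A)] $d=r$ and, for $i=1$ or $2$ and suitable coordinates,
$$F=X_1X_0^{r-1}+X_i^r+H(X_{i+1},\dots,X_{n+1}),\quad B=X\cap\{X_0\ne0,\ X_{i+1}=\dots=X_{n+1}=0\}.$$
\item[(T)] $d=4$, $p\ne2,3$ and, in suitable coordinates,
$$F=X_1X_0^3+X_1^4+H(X_2,\dots,X_{n+1}),\quad B=X\cap\{X_2=\dots=X_{n+1}=0\}.$$
\end{itemize}
If $m$ is not a power of $p$, then points taken from distinct blocks are linearly independent, so there are at most $n+2$ blocks.
\end{theorem}

The radical $\Lambda^\perp$ may be infinite.
In the first five types we also determine $F$, up to a form which is constant along the span of $B$ (Subsection 3.2).
Type (T) is the configuration known from characteristic zero (\cite{Y2,FT}).
Several of the others have prototypes among plane curves: the Hermitian curve for (U) and (H), the Dickson--Guralnick--Zieve curve for (L) (\cite{F3}), the curves of degree $2^e+1$ in \cite{F1} for (S), and the curve of Fukasawa and Hasegawa for (A) (\cite{FH}).
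For curves related to (O), see \cite{F1,F4}.

The classification leads to the following counterparts of the three main theorems of \cite{FT}.

\begin{theorem}\label{Bound}
If $\GG$ is finite and $X$ is not Hermitian, then $\#\GG\le(d-1)^{2n+1}$.
Consequently, with $b=d-1$, each of the inequalities
$$\#\Delta(X)\le\frac{(b^{n+2}-(-1)^n)(b^{n+1}+(-1)^n)}{b^2-1},\qquad
\#\Delta'(X)\le\frac{b^{n+1}(b^{n+2}-(-1)^n)}{b+1}$$
holds whenever its left side is finite, and each is an equality if and only if $X$ is Hermitian.
\end{theorem}

Call $m$ \emph{admissible} if $p\nmid m$, or if $m=p^el$ with $e\ge1$ and $l\mid p^e-1$.
The set $\GG$ is empty unless $m$ is admissible (\cite[Corollary 2]{FT}).

\begin{theorem}\label{Smooth}
Fix $n\ge2$ and $d\ge4$, and let $X$ range over the smooth hypersurfaces of dimension $n$ and degree $d$.
\begin{itemize}
\item[(1)] If $d$ is admissible, then the maximum of $\#\Delta'(X)$ is
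\begin{itemize}
\item[(i)] the bound in Theorem \ref{Bound}, if $d-1$ is a power of $p$;
\item[(ii)] $1$, if $p\mid d$;
\item[(iii)] $n+2$ otherwise.
\end{itemize}
In {\rm (i)} and {\rm (iii)} only the Fermat hypersurface attains it, up to projective equivalence.
\item[(2)] If $d-1$ is admissible, then the maximum of $\#\Delta(X)$ is
\begin{itemize}
\item[(i)] the bound in Theorem \ref{Bound}, if $d-1$ is a power of $p$;
\item[(ii)] $4(\lfloor n/2\rfloor+1)$, if $d=4$ and $p\ne2,3$;
\item[(iii)] $\lfloor n/2\rfloor+1$ otherwise.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{theorem}\label{Infinite}
Let $p>0$, $d\ge4$ and $\mathcal E=\{r,\ 2r,\ (r+1)r^{2k}\mid r\text{ a power of }p,\ k\ge0\}$.
Consider normal hypersurfaces $X$ of degree $d$ and arbitrary dimension which are not cones.
\begin{itemize}
\item[(1)] There is such an $X$ with $\Delta'(X)$ infinite if and only if $d\in\mathcal E$.
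\item[(2)] There is such an $X$ with $\Delta(X)$ infinite if and only if $d-1\in\mathcal E$ or $d$ is a power of $p$.
\item[(3)] If $d$ is a power of $p$, then every affine algebraic set with at least two points is isomorphic to $\Delta'(X)$ for such an $X$.
\end{itemize}
\end{theorem}

Part (3) shows that the last assertion of Theorem \ref{Blocks} cannot hold without its hypothesis on $m$.

All the proofs start from the following criterion.
For $v\in V$, put
$$D_v(x,t)=F(x+tv)-F(x).$$
Its degree in $t$ is $d$ exactly when $[v]\notin X$, and $d-1$ exactly when $[v]$ is a smooth point of $X$.
In these cases we write $A_v$ for its leading coefficient.
Thus $A_v$ is the constant $F(v)$ in the first case, and the linear form $dF(v)$ in the second.

\begin{theorem}\label{Split}
Let $P=[v]\notin{\rm Sing}(X)$.
Then $P$ is Galois if and only if
$$D_v=A_v\prod_{\lambda\in R_v}(t-\lambda)$$
for a set $R_v\subset V^*$ of distinct linear forms.
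In that case $G_P$ consists of the linear maps $x\mapsto x+\lambda(x)v$ with $\lambda\in R_v$, and these maps preserve $F$.
\end{theorem}

For $p=0$ this is contained in \cite[Propositions 1 and 2]{FT}.
Our proof does not use hyperplane sections.
Theorem \ref{Split} shows that the Galois groups generate a reflection group, and Theorem \ref{Blocks} resembles the lists of finite irreducible reflection groups (\cite{Ka,ZS}).
We do not use those lists, since our groups are usually reducible and may be infinite.
Instead we compare the two ways of expanding $F(x+sv+tw)$.

Theorem \ref{Blocks} has an application to cyclic covers.
Answering a question of Huybrechts, Li and Tang proved the following for $p=0$, and they expected it to hold when $p>2$, $p\nmid d$ and $d-1$ is not a power of $p$ (\cite{LT}).

\begin{corollary}\label{Cancel}
Let $d\ge4$ and $p\nmid d$, and let $H_1,H_2\in K[X_1,\dots,X_{n+1}]$ define smooth hypersurfaces $Y_1,Y_2$ of degree $d$.
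If the hypersurfaces $X_0^d+H_1=0$ and $X_0^d+H_2=0$ are projectively equivalent, then so are $Y_1$ and $Y_2$.
\end{corollary}

\section{Proof of Theorem \ref{Split}}
Choose coordinates $x=(x_0,x')$ with $v=(1,0,\dots,0)$, and let $m=\deg_tD_v$, so that $m\ge3$.
By Serre's criterion, $R=K[x]/(F)$ is a normal graded domain.
The extension ${\rm Frac}(R)/K(x')$ is obtained from $K(X)/K(\PP^n)$ by adjoining the transcendental element $x_1$.
It is generated by the root $x_0$ of the irreducible polynomial $F(T,x')$ of degree $m$.
If $D_v$ factors as stated, then the $x_0+\lambda$ are $m$ distinct roots of this polynomial.
Hence $P$ is Galois and $G_P$ is as described.
Its elements preserve $F$ because $D_v(x,\lambda(x))=0$.

Conversely, let $P$ be Galois.
The roots $\xi_\sigma=\sigma(x_0)$, $\sigma\in G_P$, are homogeneous of degree one.
We claim that they lie in $R_1=V^*$.
If $P\notin X$, then they are integral over $K[x']$, and the claim follows from normality.

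Let $P\in X$, and write $F(T,x')=AT^{d-1}+F_2T^{d-2}+F_3T^{d-3}+\cdots$, where $A=A_v$.
By Gauss's lemma for valuation rings, $A$ times any product of distinct roots is integral over $K[x']$.
Take distinct elements $\sigma,\tau\ne1$ of $G_P$.
Then $A\xi_\sigma$, $A\xi_\tau$ and $A\xi_\sigma\xi_\tau$ are represented by forms $\Xi_\sigma$, $\Xi_\tau$ and $\Xi$ of degrees $2$, $2$ and $3$.
The quartic $\Xi_\sigma\Xi_\tau-A\Xi$ is divisible by $F$, so it is zero if $d\ge5$.
If $d=4$, then
$$\Xi_\sigma+\Xi_\tau=-Ax_0-F_2,\qquad \Xi=Ax_0^2+F_2x_0+F_3.$$
Hence the degree of the quartic in $x_0$ is either $4$ or at most $2$.
That of $F$ is $3$, so the quartic is again zero.
Thus $A$ divides $\Xi_\sigma$ or $\Xi_\tau$, which means that $\xi_\sigma$ or $\xi_\tau$ lies in $R_1$.
So the subgroup of $G_P$ preserving $R_1$ has at least $m-1$ elements.
As $m\ge3$, it is all of $G_P$, and the claim is proved.

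Write $\xi_\sigma=x_0+\lambda_\sigma$.
The form $F(x+tv)-A_v\prod_\sigma(t-\lambda_\sigma)$ has degree $d$ in $(x,t)$ and is divisible by $F(x)$.
It is therefore a constant multiple of $F(x)$, and setting $t=0$ shows that the constant is $1$. \qed

\section{Blocks of Galois points}

\subsection{Preliminaries}
For $v,w\in V$ and $c\in K$ we have
\begin{gather}
D_{cv}(x,t)=D_v(x,ct),\qquad D_{v+w}(x,t)=D_w(x,t)+D_v(x+tw,t),\label{sum}\\
E(x;s,t):=D_v(x+tw,s)-D_v(x,s)=D_w(x+sv,t)-D_w(x,t).\label{mixed}
\end{gather}
The vectors with $D_v=0$ form a subspace $V_0$, which is nonzero exactly when $X$ is a cone.
We have $D_v=D_w$ if and only if $v-w\in V_0$.
By Theorem \ref{Split}, the Galois points of a cone are thus the inverse images of those of its base in $\PP(V/V_0)$, as in \cite[Subsection 3.2]{FT}.
\emph{In the rest of this section, $X$ is not a cone.}

For a finite additive subgroup $U\subset V^*$, put
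$$\phi_U(T)=\prod_{u\in U}(T-u),\qquad \FF_U=\{c\in K\mid cU\subset U\},\qquad U(w)=\{u(w)\mid u\in U\}.$$
Then $\FF_U$ is a field, which is finite unless $U=0$, and $\phi_U$ is $\FF_U$-linear in $T$ (\cite[Chapter 1]{Go}).
In particular, only the exponents $1,p,p^2,\dots$ occur in $\phi_U$.
We write $w^\perp\subset V^*$ for the annihilator of $w$.

Write $m=ql$, where $p\nmid l$ and $q$ is $1$ or a power of $p$.
Let $P=[v]\in\GG$.
We call the elements of $R_v$ the \emph{roots} of $v$.
The element of $G_P$ with root $\lambda$ has determinant $1+\lambda(v)$, and composition corresponds to $(\lambda,\mu)\mapsto\lambda+\mu+\lambda(v)\mu$.
Hence $U_v=R_v\cap v^\perp$ is an additive group of order $q$, the determinants form the group $\mu_l$ of $l$-th roots of unity, and $\mu_l\subset\FF_{U_v}$.
By considering an element whose determinant generates $\mu_l$, we obtain $a\in V^*$ with $a(v)=1$ and
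\begin{equation}\label{one}
R_v=\{(\zeta-1)a+u\mid\zeta\in\mu_l,\ u\in U_v\},\qquad
D_v=A_v\bigl(\phi_{U_v}(a+t)^l-\phi_{U_v}(a)^l\bigr).
\end{equation}
If $l=1$, any $a$ with $a(v)=1$ will do.
For a second point $Q=[w]\in\GG$, the corresponding form is denoted by $a'$.

Suppose that $\lambda\in R_v$ vanishes at $w$.
The corresponding element of $G_P$ fixes $w$ and $F$, so it permutes $R_w$, sending $\mu$ to $\mu+\mu(v)\lambda$.
These two roots have the same value at $w$.
Therefore
\begin{equation}\label{conj}
\lambda\in R_v,\quad\lambda(w)=0,\quad\mu\in R_w\quad\Longrightarrow\quad\mu(v)\lambda\in U_w.
\end{equation}

A pair of distinct points of $\GG$ is \emph{transversal} if the points are inner and the line through them is not contained in $X$.
Otherwise the pair is \emph{flat}.

\begin{lemma}\label{Adjacent}
Let $P=[v]$ and $Q=[w]$ be distinct points of $\GG$.
\begin{itemize}
\item[(1)] They are adjacent if and only if some root of $v$ is nonzero at $w$.
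\item[(2)] An inner pair is transversal if and only if $A_v(w)\ne0$. In that case no nonzero root of $v$ vanishes at $w$.
\item[(3)] If the pair is flat and adjacent, then $A_v$ and $A_w$ are proportional.
\end{itemize}
\end{lemma}

\begin{proof}
For an inner pair,
\begin{equation}\label{line}
F(sv+tw)=A_v(w)\,t\prod_{\lambda\in R_v}(s-\lambda(w)t)=A_w(v)\,s\prod_{\mu\in R_w}(t-\mu(v)s).
\end{equation}
If this is nonzero, the last expression shows that $s$ is a simple factor.
This gives (2).

For a flat pair, $A_v$ and $A_w$ are constant along $v$ and $w$.
So $E=A_vE_v=A_wE_w$ with polynomials $E_v,E_w$, and
$$E_v(0;s,t)=\prod_{\lambda\in R_v}(s-\lambda(w)t)-s^m.$$
If $A_v$ and $A_w$ are not proportional, they are coprime linear forms, and $E_v(0;s,t)=E_w(0;s,t)=0$.
If they are proportional, so are $E_v$ and $E_w$.

Thus, for every pair, all roots of $v$ vanish at $w$ if and only if all roots of $w$ vanish at $v$.
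When they do, the two groups commute.
Conversely, if the groups commute, then $G_P$ preserves the image $Kw$ of $\tau-1$ for $1\ne\tau\in G_Q$, so all roots of $v$ vanish at $w$.
This proves (1) and (3).
\end{proof}

In particular, the roots of $v$, and $A_v$ in the inner case, vanish on all blocks not containing $[v]$.
If $l>1$, then so does $a$, while $a(v)=1$.
This proves the last assertion of Theorem \ref{Blocks}.

\subsection{Standard forms}
Below, $C$ denotes either $1$ or a nonzero linear form.

We begin with type (L), where $\deg C=d-m$.
Let $M\subset V^*$ be an $\FF_r$-subspace of dimension $k\ge2$, where $m=r^k-r^{k-1}$.
The Dickson invariant $\delta_M$ (\cite{Di}) is defined by $\phi_M(T)=T^{r^k}-\delta_MT^{r^{k-1}}+\cdots$.
If $M=U\oplus\FF_ra$, then $\phi_M(T)=\phi_U(T)^r-\phi_U(a)^{r-1}\phi_U(T)$, so $\delta_M=\phi_U(a)^{r-1}+\delta_U^r$.
Taking $U=M\cap v^\perp$, we see that
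$$\delta_M(x+tv)-\delta_M(x)=\prod_{\lambda\in M,\ \lambda(v)\ne-1}(t-\lambda)\qquad\text{if }M(v)=\FF_r.$$
For $c\in K^*$, define the $\FF_r$-space
$$\Lambda(M,c)=\{v\in V\mid M(v)\subset\FF_r,\text{ and both $C$ and $F-cC\delta_M$ are constant along }v\}.$$
Since $X$ is not a cone, it embeds in ${\rm Hom}_{\FF_r}(M,\FF_r)$.
Hence an $\FF_r$-basis of it is linearly independent over $K$.
Its nonzero vectors give pairwise adjacent points of $\GG$, with $U_v=M\cap v^\perp$.
Conversely, counting roots shows that, for $[v]\in\GG$,
\begin{equation}\label{dickson}
M(v)=\FF_r,\quad R_v\subset M,\quad A_v=cC\quad\Longrightarrow\quad v\in\Lambda(M,c).
\end{equation}

For the next four types we use the following \emph{standard forms}, in which $\phi=\phi_U$, $a_v\in V^*$ and $\nu(v)\in\FF_r$:
\begin{align}
D_v&=C\bigl(\phi(a_v)\phi(t)+\nu(v)\phi(t)^2\bigr),\label{O}\\
D_v&=C\bigl(\phi(a_v)^r\phi(t)+\phi(a_v)\phi(t)^r+\nu(v)\phi(t)^{r+1}\bigr),\label{U}\\
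D_v&=\Theta(a_v,t).\label{S}
\end{align}
Each type comes with a finite field $\FF$.
\begin{itemize}
\item Type (O) is \eqref{O}, with $\FF=\FF_U=\FF_r$ and $m=2\#U$.
\item Type (U) is \eqref{U}, with $\FF=\FF_{r^2}\subset\FF_U$ and $m=(r+1)\#U$.
\item Type (H) is \eqref{U}, with $\FF=\FF_{r^2}$, $C=1$, $U=0$ and $m=r$.
\item Type (S) is \eqref{S}, with $\FF=\FF_r$ and $m=r=2^e\ge4$.
\end{itemize}
The polynomial $\Theta$ depends on a fixed nonzero linear form $z$, and is defined by
$$\Theta(y,t)=yt^r+y^rt+\sum_{i=0}^{e-1}(yt)^{2^i}z^{r+1-2^{i+1}}=y\prod_{\gamma\in\FF_r}(t+\gamma^2y+\gamma z).$$
To verify the second equality, put $z=1$ and $t=\gamma^2y+\gamma$.
Then $yt^r+y^rt$ and the sum are both equal to $\gamma y+(\gamma y)^r$.
Note that $\Theta$ is symmetric, and additive in each argument.

\begin{lemma}\label{Span}
Let $B$ be a block with more than one point.
Suppose that its points have representatives in standard form of one type, with the same $C,U$ or $z$.
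Suppose also that $U$, $z$ and, if it is linear, $C$ vanish on $B$.
Let $\Lambda$ be the $\FF$-span of the representatives.
Then every $v\in\Lambda$ has the standard form, and $B$ is as described in Theorem \ref{Blocks}, with $h(v,w)=a_v(w)$.
Moreover $U$, $z$, a linear $C$ and the forms $a_v$ vanish on all other blocks.
\end{lemma}

\begin{proof}
Let $v,w\in\Lambda$ have the standard form, and put $\alpha=a_v(w)$, $\beta=a_w(v)$.
In case \eqref{O}, the coefficients of $s^{\#U}$ in \eqref{mixed} give $\phi(\alpha t)=\beta^{\#U}\phi(t)$, so $\alpha=\beta\in\FF_U$.
In case \eqref{U}, those of $s^{r\#U}$ give $\phi(\alpha t)=\beta^{r\#U}\phi(t)$, so $\alpha=\beta^r$; by symmetry $\beta=\alpha^r$.
In case \eqref{S} we have $\Theta(\alpha t,s)=\Theta(\beta s,t)$, and the coefficients of $st$ and $s^rt$ give $\alpha=\beta=\beta^r$.
Thus $\alpha\in\FF$ in all cases.

By \eqref{sum}, the vectors $cv$ ($c\in\FF$) and $v+w$ again have the standard form, with the following data:
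$$\begin{array}{c|c|c|c|c}
&a_{cv}&a_{v+w}&\nu(cv)&\nu(v+w)-\nu(v)-\nu(w)\\ \hline
\eqref{O}&ca_v&a_v+a_w&c^2\nu(v)&\alpha\\
\eqref{U}&c^ra_v&a_v+a_w&c^{r+1}\nu(v)&\alpha+\alpha^r\\
\eqref{S}&ca_v&a_v+a_w+\alpha^{1/2}z&&
\end{array}$$
The last row uses $\Theta(\alpha t+\alpha^{1/2}z,t)=0$.
So all of $\Lambda$ has the standard form.
In case \eqref{O}, $\nu$ is a quadratic form with polar form $h$.
In case \eqref{U}, $h$ is Hermitian, and taking $w\in\FF v$ shows that $\nu(v)=h(v,v)$.
In case \eqref{S}, $h$ is alternating, because it is symmetric and $a_v=A_v$ vanishes at $v$ for each representative.

Let $v$ satisfy the conditions given in Theorem \ref{Blocks}.
Then $a_v$ is nonzero on $\Lambda$.
In type (U), and in type (O) with $p\ne2$, the polynomial $D_v$ has the shape \eqref{one} with $a=a_v/h(v,v)$.
In the remaining cases it equals
$$C\nu(v)\phi(t)\phi(t+a_v/\nu(v)),\qquad a_vt(t^{r-1}+a_v^{r-1}),\qquad\text{or}\qquad\Theta(a_v,t).$$
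So $D_v$ has degree $m$ in $t$ and has $m$ distinct linear roots, whence $[v]\in\GG$.
Some root is nonzero at a given $w\in\Lambda$ exactly when $h(v,w)\ne0$.
This holds for some representative $w$, so $[v]\in B$.

Conversely, each representative has a neighbour in $B$, so it lies outside $\Lambda^\perp$.
It satisfies the condition on $\nu(v)$ because $\deg_tD_v=m$.
The last assertion follows from the remark after Lemma \ref{Adjacent} and the table.
\end{proof}

\subsection{Outer Galois points and flat pairs}
For a flat adjacent pair we write $A_v=c_vC$ and $A_w=c_wC$ with $c_v,c_w\in K^*$, taking $C=1$ in the outer case.

\begin{lemma}\label{Pair}
Let $[v],[w]$ be a flat pair with $r:=\#U_v(w)>1$, and scale $w$ so that $1\in U_v(w)$.
Then $l=r-1$ and $U_v(w)=\FF_r$.
Moreover:
\begin{itemize}
\item[(1)] If $r>2$, then $c_v=c_w$, and the $\FF_r$-spans of $R_v$ and $R_w$ are both equal to $U_v+U_w$.
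\item[(2)] If $r=2$, then $U:=U_v\cap w^\perp$ equals $U_w\cap v^\perp$. Furthermore $U_w(v)=\{0,\beta\}$ with $\beta\in\FF_U^*$, and $c_v=\beta c_w$.
\end{itemize}
\end{lemma}

\begin{proof}
Dividing \eqref{mixed} by $C$ and setting $x=0$, we get
\begin{equation}\label{f}
f(s,t):=c_v\prod_{\lambda\in R_v}(s-\lambda(w)t)+c_wt^m=c_w\prod_{\mu\in R_w}(t-\mu(v)s)+c_vs^m.
\end{equation}
Put
$$\varphi=\prod_{\gamma\in U_v(w)}(s+a(w)t-\gamma t),\qquad\psi=\prod_{\gamma\in U_w(v)}(t+a'(v)s-\gamma s).$$
By \eqref{one}, $f=g^{q/r}$, where $g=c\varphi^l+c't^{rl}$ and $c\ne0$.
The derivative $g_s$ is a nonzero constant multiple of $\varphi^{l-1}t^{r-1}$, so $g$ is not a $p$-th power.
Thus $f$ determines $r$, and by symmetry $\#U_w(v)=r$.
Since $p\mid\deg g$, Euler's identity reads $sg_s+tg_t=0$.
Hence
\begin{equation}\label{euler}
\varphi^{l-1}t^{r-2}\quad\text{and}\quad\psi^{l-1}s^{r-2}\quad\text{are proportional.}
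\end{equation}

Let $r>2$.
The form $\varphi$ is squarefree and $s\nmid\psi$.
So \eqref{euler} forces $s\mid\varphi$ and $l=r-1$, and likewise $t\mid\psi$.
After changing $a$ and $a'$ by elements of $U_v$ and $U_w$, we may assume $a(w)=a'(v)=0$.
Since $\mu_l=\FF_r^*$, we have $U_v(w)=\FF_r$ and $\varphi=s^r-st^{r-1}$.
Then \eqref{euler} gives $\psi=t^r-ts^{r-1}$, so $U_w(v)=\FF_r$.
Evaluating \eqref{f} at $(1,1)$ gives $c_v=c_w$.
By \eqref{conj}, $U_w$ contains $(U_v\cap w^\perp)\oplus\FF_ra$, and both groups have order $q$.
Hence $U_v+U_w=U_v\oplus\FF_ra$, which is the span of $R_v$.
The same argument applies to $R_w$.

Let $r=2$.
Then $l=1$, because $\mu_l$ acts freely on $U_v(w)\setminus\{0\}$.
Write $U_w(v)=\{0,\beta\}$ and $U'=U_w\cap v^\perp$.
By \eqref{conj}, $\beta U\subset U'\subset U$.
So $U'=U$ and $\beta\in\FF_U$.
The coefficients of $(st)^{q/2}$ in \eqref{f} give $c_v=\beta^{q/2}c_w$, and $\beta^{q/2}=\beta$ because $\#U=q/2$.
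\end{proof}

\begin{proposition}\label{Flat}
A block $B$ with more than one point and no transversal pair is of type {\rm (L)}, {\rm (O)} or {\rm (U)}.
\end{proposition}

\begin{proof}
By Lemma \ref{Adjacent}, one $C$ serves for the whole block, and it vanishes on $B$ if it is linear.
We distinguish four cases.
By Lemma \ref{Pair}, the first three cover all blocks in which some $U_v(w)$ is nonzero.

\emph{Case 1: $l>1$, and $U_v(w)\ne0$ for some $[v],[w]\in B$.}
Scale $w$ as in Lemma \ref{Pair}, and put $M=U_v+U_w$ and $\Lambda=\Lambda(M,c_v)$.
By Lemma \ref{Pair}(1) and \eqref{dickson}, $v,w\in\Lambda$.
Let $[u]\in B$ be adjacent to a point represented in $\Lambda$.
Then $M(u)\ne0$, so $U_v(u)\ne0$ or $U_w(u)\ne0$.
The same two results show that a multiple of $u$ lies in $\Lambda$.
Since $B$ is connected, it is the set of points represented in $\Lambda$, and it has type (L).

\emph{Case 2: $l=1$, and there are $[v],[w],[u]\in B$ such that $[v],[w]$ are adjacent and $U=U_v\cap w^\perp$ is nonzero at $u$.}
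Every adjacent pair in $B$ is as in Lemma \ref{Pair}(2); scale $w$ accordingly.
The $\FF_U$-space $U(u)\subset U_v(u)$ has order two.
So $\FF_U=\FF_2$, $\beta=1$ and $c_v=c_w$.
Put $M=U_v+U_w$ and $\Lambda=\Lambda(M,c_v)$.
Then $v,w\in\Lambda$ by \eqref{dickson}.

We claim that $[u']\in B$ is represented in $\Lambda$ whenever $U'=U_{v'}\cap U_{w'}$ is nonzero at $u'$ for two distinct nonzero $v',w'\in\Lambda$.
Scale $u'$ so that $U'(u')=U_{v'}(u')=U_{w'}(u')=\FF_2$.
As $M=U_{v'}+U_{w'}$, we have $M(u')=\FF_2$.
By Lemma \ref{Pair}(2), the groups $U_{v'}\cap u'^\perp$ and $U_{w'}\cap u'^\perp$ have index two in $U_{u'}$.
They are distinct, since adding $U'$ to them gives $U_{v'}$ and $U_{w'}$.
So they generate $U_{u'}$, and $U_{u'}\subset M$.
Then $U_{u'}(v')=\FF_2$, so $c_{u'}=c_{v'}$, and the claim follows from \eqref{dickson}.

We may therefore take $u\in\Lambda$.
The vectors $u,v,w$ are independent, because $U(u)\ne0$.
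So the three pairwise intersections of $U_u,U_v,U_w$ generate $M$.
The claim now applies to every neighbour of a point represented in $\Lambda$, and $B$ has type (L).

In the last two cases we choose representatives by induction on the distance from a fixed point of $B$.
The first one is chosen with $c_v=1$, and each later one is scaled relative to one earlier neighbour.

\emph{Case 3: $l=1$, and Case 2 does not hold.}
If $[w]$ is adjacent to $[v]$, then $U_v\cap w^\perp$ is the set of elements of $U_v$ vanishing on $B$.
It is thus independent of $w$.
Scaling as in Lemma \ref{Pair}, we get the same group $U$ for all representatives, and all $c_v$ lie in $\FF_U$.
Here $U\ne0$, since $m\ge3$.
For $\lambda\in U_v\setminus U$ we have $D_v=c_vC\phi_U(t)\phi_U(t+\lambda)$.
This is \eqref{O} with $a_v=c_v\lambda$, and Lemma \ref{Span} gives type (O).

\emph{Case 4: $U_v(w)=0$ for all $[v],[w]\in B$.}
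Then $l>1$.
For adjacent $[v],[w]$, scale $w$ so that $a(w)=1$, and put $\beta=a'(v)\ne0$.
By \eqref{conj}, $U_v=U_w=:U$ and $\beta\in\FF_U$.
Put $Y=\phi_U(a)$, $Y'=\phi_U(a')$, $S=\phi_U(s)$ and $T=\phi_U(t)$.
Then \eqref{mixed} becomes
\begin{multline*}
c_v\bigl((Y+S+T)^l-(Y+S)^l-(Y+T)^l+Y^l\bigr)\\
=c_w\bigl((Y'+\beta S+T)^l-(Y'+\beta S)^l-(Y'+T)^l+Y'^l\bigr).
\end{multline*}
The elements $S,T$ are algebraically independent over $K[V]$, and the coefficients of $S$ give
$$c_v\bigl((Y+T)^{l-1}-Y^{l-1}\bigr)=\beta c_w\bigl((Y'+T)^{l-1}-Y'^{\,l-1}\bigr).$$
In particular $c_v=\beta c_w$.
Suppose that $\binom{l-1}{j}\ne0$ in $K$ for some $0<j<l-1$.
Then $Y$ and $Y'$ are proportional.
Evaluating at $w$ gives $Y=Y'$, and evaluating at $v$ gives $\beta=1$.
So $D_v=D_w$, which is impossible as $X$ is not a cone.

Hence $l=2$, or $l=r+1$ with $r$ a power of $p$.
If $l=2$, then $U\ne0$ and all $c_v$ lie in $\FF_U$, so \eqref{O} holds with $a_v=2c_va$.
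If $l=r+1$, then the coefficients of $S^rT$ give $c_v=\beta^rc_w$.
So $\beta\in\FF_r$, and all $c_v$ lie in $\FF_r$.
Also $\FF_U\supset\FF_p(\mu_{r+1})=\FF_{r^2}$, and \eqref{U} holds with $a_v=c_va$.
Lemma \ref{Span} gives type (O) or (U).
\end{proof}

\subsection{Inner Galois points and transversal pairs}
Let $B\subset\Delta(X)$ be a block containing a transversal pair $P=[v]$, $Q=[w]$.
The next two propositions complete the proof of Theorem \ref{Blocks}.

\begin{proposition}
If $l=1$, then $B$ is of type {\rm (H)} or {\rm (S)}.
\end{proposition}

\begin{proof}
Here $d=q+1$ with $q=p^e\ge3$; we take $r=q$.
The form $F(sv+tw)=E(0;s,t)$ is additive in $s$ and in $t$, so it is a combination of $s^qt$ and $st^q$.
Scale $w$ so that $1\in U_v(w)$.
Then scale $v$ and $w$ by a common factor so that $A_v(w)=1$.
By \eqref{line}, evaluation gives bijections $U_v\to U_v(w)=\FF_q$ and $U_w\to U_w(v)=\FF_q$.
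Denote their inverses by $\gamma\mapsto u_\gamma$ and $\gamma\mapsto u'_\gamma$.

The space $Z=\ker A_v\cap\ker A_w$ is a complement of $\langle v,w\rangle$.
For $x\in Z$, \eqref{mixed} reads
$$t\prod_\gamma(s-\gamma t-u_\gamma(x))=A_w(v)\,s\prod_\gamma(t-\gamma s-u'_\gamma(x)).$$
Comparing factors, we get $u'_\gamma=-\gamma u_{1/\gamma}$ on $Z$ for $\gamma\ne0$.
Any additive map $\FF_q\to Z^*$ has the form $\gamma\mapsto\sum_{0\le i<e}\gamma^{p^i}z_i$.
Write $u_\gamma|_Z$ in this way.
The map $\gamma\mapsto u'_\gamma$ is additive too, and characters of $\FF_q^*$ are linearly independent.
So $z_i\ne0$ implies $1-p^i\equiv p^j\pmod{q-1}$ for some $0\le j<e$.
As $2\le p^i+p^j\le q$, this means $p^i+p^j=q$, that is, $p=2$ and $i=e-1$.
Consequently, either
$$U_v=\FF_qA_v,\qquad\text{or}\qquad p=2\ \text{ and }\ U_v=\{\gamma^2A_v+\gamma z\mid\gamma\in\FF_q\}$$
for a nonzero $z\in v^\perp$.
In the first case $D_v=A_vt^q-A_v^qt$, and replacing $v$ by $\theta v$ with $\theta^{q^2-1}=-1$ gives the standard form of type (H).
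In the second case $D_v=\Theta(A_v,t)$.

In both cases, $A_v(u)=0$ implies that $\#U_v(u)$ is $1$ or $q$.
By Lemma \ref{Pair}, a flat neighbour $[u]$ of $P$ would have $\#U_v(u)=2$.
So all neighbours of $P$ are transversal to it.
By connectedness, every point of $B$ belongs to a transversal pair and falls under one of the two cases.
If the second case never occurs, Lemma \ref{Span} gives type (H).

Otherwise, start from $v$ with $D_v=\Theta(A_v,t)$ and $z(v)=0$.
Let $[u]$ be a neighbour, scaled so that $A_v(u)=1$.
The coefficient of $s^2t^{q-1}$ in $F(sv+tu)=D_v(tu,s)$ is $z(u)^{q-3}$, and it must vanish.
So $z(u)=0$, $F(sv+tu)=s^qt+st^q$ and $A_u(v)=1$.
For $x\in\ker A_v\cap\ker A_u$ we obtain $F(x+tu+sv)=F(x)+\Theta(t,s)$.
Since $\Theta$ is symmetric and biadditive, $D_u=\Theta(A_u,t)$ with the same $z$.
Connectedness and Lemma \ref{Span} give type (S).
\end{proof}

\begin{proposition}
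If $l>1$, then $B$ is of type {\rm (T)} or {\rm (A)}.
\end{proposition}

\begin{proof}
Let $L$ be the line through $P$ and $Q$, and let $\Omega=L\cap X$.
By \eqref{line} and Lemma \ref{Adjacent}(2), $\#\Omega=d$ and $G_P$ acts simply transitively on $\Omega\setminus\{P\}$.
So the image $\Gamma$ of $\langle G_P,G_Q\rangle$ in ${\rm Aut}(L)$ is finite and doubly transitive on $\Omega$.
The stabilizer of $P$ is a finite group of affine transformations of $L\setminus\{P\}$.
An orbit of such a group is free unless its size is $1$ or a power of $p$.
Since $l>1$, the orbit $\Omega\setminus\{P\}$ is free, and $\Gamma$ is sharply doubly transitive.

Hence $\Gamma$ has an elementary abelian normal subgroup $\Gamma_0$ of order $d$, whose nontrivial elements are all conjugate (\cite[Section 3.4]{DM}).
In ${\rm PGL}_2(K)$, an elementary abelian group of order not divisible by $p$ is cyclic or a four-group.
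A semisimple element $g$ is conjugate to none of its powers except $g^{\pm1}$.
As $d\ge4$, either $d=4$ and $p\ne2$, or $d$ is a power of $p$.
In the first case $p\ne3$, because $l>1$.
In both cases $q=1$.

Suppose that $d=4$ and $p\ne2,3$.
Then $\Gamma$ is the alternating group on four letters, and its stabilizers on $L$ are cyclic.
So each orbit on $L$ has at least four points.
It follows that $a$ and $a'$ have no common zero on $L$.
Thus $Z=\ker a\cap\ker a'$ is a complement of $\langle v,w\rangle$, fixed pointwise by $G_P$ and $G_Q$.
For $x\in Z$, the homogeneous components of $F(x+sv+tw)$ in $(s,t)$ are invariant binary forms, so those of degrees $1,2,3$ vanish.
Therefore $F=F_1+H$, where $H$ is a form on $Z$ and, by \eqref{one}, $F_1=X_1X_0^3+X_1^4$ in suitable coordinates on $\langle v,w\rangle$.

We have $\Omega\subset B$.
Let $[u]$ be adjacent to a point of $\Omega$, and write $u=u'+u''$ with $u'\in\langle v,w\rangle$ and $u''\in Z$.
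Then $u'\ne0$.
By \eqref{one}, the cubic $\partial_uF=\partial_{u'}F_1+\partial_{u''}H$ has a repeated linear factor, which divides all its partial derivatives.
Suppose that $u''\ne0$.
Both summands are then nonzero, since $X$ is not a cone and $p=0$ or $p>4$.
So the linear factor divides two nonzero forms in disjoint sets of variables, which is absurd.
Thus $B=\Omega$, and we have type (T).

Suppose that $d=r$ is a power of $p$.
Then $\Gamma$ fixes the unique fixed point of $\Gamma_0$, which lies outside $\Omega$.
Both $a$ and $a'$ vanish there, so we can scale $w$ to get $a(w)=a'(v)=1$.
Put $A=A_v$, $\alpha=A(w)\ne0$, $\beta=A_w(v)$ and $A'=A_w-\beta a'$.
The coefficients of $s$ in \eqref{mixed} show that
\begin{equation}\label{affine}
(A+\alpha t)(a+t)^{r-2}-(A'-\beta t)(a'+t)^{r-2}\quad\text{does not depend on }t.
\end{equation}
So $\beta=-\alpha$, and differentiation gives
$$(a+t)^{r-3}(\alpha a-2A-\alpha t)=(a'+t)^{r-3}(\alpha a'-2A'-\alpha t).$$
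The only multiple root in $t$ is $-a$ on the left and $-a'$ on the right.
This is true also for $r=4$, where the left side is $\alpha(a+t)^2$.
Hence $a=a'$, and then $A=A'$ by \eqref{affine}.
Thus both $u=v$ and $u=w$ satisfy
\begin{equation}\label{affine2}
a(u)=1,\qquad D_u=(A-A(u)a)\bigl((a+t)^{r-1}-a^{r-1}\bigr).
\end{equation}
Every solution of \eqref{affine2} gives a point of $B$.
Conversely, a neighbour $[u]$ of such a point has $a(u)\ne0$.
As $A_v-A_w=\alpha a$, it is transversal to $P$ or to $Q$.
The computation above, applied to that pair, shows that $u/a(u)$ satisfies \eqref{affine2}.
So $B$ is the set of solutions.

Put $H=F-Aa^{r-1}$.
For $a(u)=1$, \eqref{affine2} is equivalent to $H(x+tu)-H(x)=-A(u)t^r$.
The vectors $u$ with $H(x+tu)-H(x)\in Kt^r$ form a subspace $W$ containing $v$ and $w$, and $H|_W=\ell^r$ for some $\ell\in W^*$.
Choose a complement $Z$ of $W$ inside $\ker a\cap\ker A$.
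Then $F=Aa^{r-1}+\ell^r+H|_Z$, and $B=X\cap\PP(W)\cap\{a\ne0\}$.
Since $X$ is not a cone, the forms $a,A,\ell$ span $W^*$.
If $\dim W=3$, we have type (A) with $i=2$.
If $\dim W=2$, then $\ell$ is a nonzero multiple of $A$, because $\ell(v)=0\ne\ell(w)$.
This is type (A) with $i=1$.
\end{proof}

\section{The number of Galois points}

\subsection{Normal hypersurfaces}
Assume that $\GG$ is finite and nonempty, so that $X$ is not a cone.
Put $N=n+2$ and $b=d-1\ge3$.
We use B\'ezout's inequality in the following form: a system of equations of degree at most $\delta$ in $j$ variables has at most $\delta^j$ isolated solutions.
The next lemma provides equations of small degree.

\begin{lemma}\label{Test}
Let $\Psi(x,t)$ be a form such that $\Psi_t=\partial\Psi/\partial t$ does not involve $t$.
Let $x^0\in V$ be a point at which $\Psi_t$ and the leading coefficient of $\Psi$ in $t$ are nonzero.
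For each root $\tau$ of $\Psi(x^0,t)$, put
$$\lambda_\tau=-d_x\Psi(x^0,\tau)/\Psi_t(x^0)\in V^*.$$
Then $\lambda_\tau(x^0)=\tau$, and $\Psi$ has $\deg_t\Psi$ distinct roots in $V^*$ if and only if every $\lambda_\tau$ is a root.
\end{lemma}

\begin{proof}
Euler's identity gives $\lambda_\tau(x^0)=\tau$, so there are $\deg_t\Psi$ distinct forms $\lambda_\tau$.
If $\lambda\in V^*$ is a root, then differentiating $\Psi(x,\lambda(x))=0$ at $x^0$ gives $\lambda=\lambda_\tau$ with $\tau=\lambda(x^0)$.
\end{proof}

\begin{lemma}\label{Radical}
For a block of type {\rm (O)}, {\rm (U)}, {\rm (H)} or {\rm (S)}, we have $\#\Lambda^\perp\le b^{2j}$, where $j$ is the dimension of the $K$-span of $\Lambda^\perp$.
\end{lemma}

\begin{proof}
In type (S) we put $U=0$ and $\nu=0$.
For $v_i\in\Lambda^\perp$ and $v=\sum c_iv_i$ with $c_i\in K$, \eqref{sum} gives $D_v=\sum D_{v_i}(x,c_it)$.
Let $\Lambda_0=\{v\in\Lambda^\perp\mid\nu(v)=0\}$.
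It equals $\Lambda^\perp$, except possibly in type (O) with $p=2$.
There it is a subgroup of index at most $r\le b^2$.
If it is a proper subgroup, its span is smaller, since $\deg_tD_v<m$ on that span.
So it suffices to prove the bound for $\Lambda_0$.

Let $v_1,\dots,v_j\in\Lambda_0$ be a basis of its $K$-span.
Let $S$ be the set of $c\in K^j$ such that $v=\sum c_iv_i$ has the standard form with $\nu=0$ and some linear form $a_v$.
Then $\#\Lambda_0\le\#S$.
Put $\epsilon=\#U$ in type (O) and $\epsilon=r\#U$ in the other types, so that $\epsilon\le b$.
For $c\in S$, the coefficients of $t^\epsilon$ give
$$\phi(a_v)=\psi_c:=\sum c_i^\epsilon\,\phi(a_{v_i}).$$
In particular $a_v$ vanishes on $\Lambda$.
Let $w\in\Lambda\setminus\Lambda^\perp$ represent a point of the block.
Then $D_{w+v}=D_w+D_v$ has the standard form with $a_w+a_v$ and $\nu(w)$, and it splits as in the proof of Lemma \ref{Span}.
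So $[w+v]\in\GG$.
These points are distinct, as $w$ is not in the span of $\Lambda^\perp$.
Hence $S$ is finite.

The set $S$ is defined by two conditions.
The first is the standard form with $\psi_c$ written in place of $\phi(a_v)$.
Its degree in $c$ is at most $r\epsilon\le b^2$.
The second, needed only if $U\ne0$, is that $\Psi=\phi(t)-\psi_c$ has a root in $V^*$, and hence $\#U$ roots.
Fix $x^0$ at which no nonzero element of $U$ vanishes.
By Lemma \ref{Test}, the second condition says that $\phi(\lambda_\tau)-\psi_c$, as a polynomial in $\tau$, is divisible by the monic separable polynomial $\Psi(x^0,\tau)$.
Give weight $1$ to the $c_i$ and weight $\epsilon/\#U$ to $\tau$.
Then $\lambda_\tau$ has weight at most $\epsilon$, and division by $\Psi(x^0,\tau)$ does not raise weights.
So the remainder has degree at most $\epsilon\#U\le b^2$ in $c$.
B\'ezout's inequality gives $\#S\le b^{2j}$.
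\end{proof}

\begin{lemma}\label{Central}
If $m=q=p^e$, then there are at most $b^{2N-4}$ blocks with one point.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the union of these blocks and let $W\subset V$ be its span.
Put $k=\dim W$ and $j=N-k$; we may assume $k\ge2$.
For $[v]\in\Sigma$, the polynomial $D_v$ is additive in $t$, and its coefficients are constant along $W$.
By \eqref{sum}, for all $v\in W$,
$$D_v=\sum_{i=0}^eC_i(v)\,t^{p^i}.$$
Here $C_i(v)$ is a form of degree $d-p^i$ on $V/W$, the map $C_i$ is additive, and $C_i(cv)=c^{p^i}C_i(v)$.
Since $C_0\ne0$, we have $j\ge1$.
If $j=1$, then $D_v$ is a binary form with distinct roots for general $v\in W$, and $\GG$ would be infinite.
So $j\ge2$.

Choose $x^0\in V$ with $C_0(v)(x^0)C_e(v)(x^0)\ne0$ for all $[v]\in\Sigma$.
The function $v\mapsto C_e(v)(x^0)$ is the $q$-th power of a linear form.
So $C_e(v)(x^0)=1$ defines an affine hyperplane $W_1\subset W$, which contains one representative of each point of $\Sigma$.
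We bound $\#\Sigma$ in two ways.

First, apply Lemma \ref{Test} to $D_v$, for $v\in W_1$ with $C_0(v)(x^0)\ne0$.
It shows that $[v]\in\GG$ if and only if
$$C_0(v)(x^0)^{q-1}\sum_iC_i(v)\lambda_\tau^{p^i-1}\equiv0\pmod{D_v(x^0,\tau)/\tau}.$$
The modulus is monic in $\tau$.
Its total degree in $(v,\tau)$ is $q-1$, because $2p^i\le q$ for $i<e$.
So division by it does not raise total degrees.
The numerator of $\lambda_\tau$ has total degree at most $q$ in the outer case, where $C_e=1$ on $W_1$, and at most $2q$ in the inner case.
Hence the left side is a polynomial of total degree at most $q(q-1)$, respectively $2q^2$.
The points of $\Sigma$ are isolated solutions, so
\begin{equation}\label{first}
\#\Sigma\le(qb)^{k-1}\quad\text{(outer)},\qquad\#\Sigma\le(2q^2)^{k-1}\quad\text{(inner)}.
\end{equation}

Second, consider tuples $(A,u_1,\dots,u_e)$, where the $u_i\in(V/W)^*$ are independent over $\FF_p$.
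We take $A=1$ in the outer case, and $A\in(V/W)^*$ with $A(x^0)=1$ in the inner case.
Let $U$ be the group generated by the $u_i$, and impose the condition that $A\phi_U(t)=D_v$ for some $v\in W$.
It has finitely many solutions, and every point of $\Sigma$ comes from one.
The map $v\mapsto(C_i(v)^{q/p^i})_i$ is additive and homogeneous of degree $q$, so its image is a linear subspace.
The condition is therefore given by equations of degree at most $\max_i(d-p^i)q/p^i=qb$ in the tuple.
Hence
\begin{equation}\label{second}
\#\Sigma\le(qb)^{ej}\quad\text{(outer)},\qquad\#\Sigma\le q^{2(ej+j-1)}\quad\text{(inner)}.
\end{equation}

In the outer case $b=q-1$ and $(q/b)^e\le2$, so
$$\#\Sigma\le(qb)^{\min(k-1,\,ej)}\le2^jb^{2k-2}\le b^{2N-4}.$$
In the inner case $b=q$.
If $k\ge(e+1)j$, then \eqref{second} gives $\#\Sigma\le q^{2k-2}$.
Otherwise $2^{k-1}\le2^{j-2}q^j\le q^{2j-2}$, and \eqref{first} gives $\#\Sigma\le q^{2N-4}$.
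\end{proof}

\begin{proof}[Proof of Theorem \ref{Bound}]
Call the blocks of types (L), (O), (U), (H), (S) \emph{classical}.
The other blocks contain at most $\frac43b^{2N-4}$ points in all.
For $l=1$ this follows from Lemma \ref{Central}.
For $l>1$ there are at most $N$ of them, each with at most $d$ points, and $Nd\le\frac43b^{2N-4}$.

Let $W$ be the span of the classical blocks and $W_0$ the span of their radicals, where $\Lambda^\perp=0$ and $\FF=\FF_r$ in type (L).
For a classical block $B$, put $\rho_B=\dim_\FF\Lambda/\Lambda^\perp$.
The forms $a_v$, or the elements of $M$ in type (L), separate the points of $\Lambda/\Lambda^\perp$.
They are $\FF$-valued on $\Lambda$, and they vanish on $W_0$ and on the other blocks.
Hence $\sum_B\rho_B+\dim W_0\le\dim W$.
By Lemma \ref{Radical} and $\#\FF\le b^2$, the classical blocks contain at most
$$\sum_B\frac{b^{2\rho_B}-1}{b^2-1}\,b^{2\dim W_0}\le\frac{b^{2\dim W}}{b^2-1}$$
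points.
If $W\ne V$, we get $\#\GG\le(\frac98+\frac43)b^{2N-4}<b^{2N-3}$.

Let $W=V$.
Then no nonzero linear form vanishes on all classical blocks.
So there are no other blocks, types (O) and (S) do not occur, $U=0$ in type (U), and $C=1$ throughout.
If all blocks have type (L), then $\#\GG\le\sum_Bb^{\rho_B}\le b^N\le b^{2N-3}$.
Otherwise $d=r+1$, which excludes type (L) with $C=1$.
Then $V$ has a basis $(v_i)$ satisfying \eqref{U} with $C=1$ and $U=0$.
By \eqref{sum},
$$F\Bigl(\sum x_iv_i\Bigr)=\sum_{i,j}a_{v_i}(v_j)\,x_i^rx_j.$$
The matrix of coefficients is Hermitian over $\FF_{r^2}$, and it is nonsingular since $X$ is not a cone.
An orthonormal basis shows that $X$ is Hermitian.

Finally, for the Fermat hypersurface of degree $r+1$, the Galois points are the $\FF_{r^2}$-rational points (\cite[Theorem 5]{FT}).
The two bounds in the theorem are the numbers of such points on and off the hypersurface.
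Both expressions exceed $b^{2n+1}$ for every $b\ge3$, which gives the second assertion.
\end{proof}

\subsection{Smooth hypersurfaces}

\begin{lemma}\label{Critical}
Let $p\mid d$.
The partial derivatives of a form of degree $d$ in one or more variables have a common nonzero zero.
If $F=F_1+F_2$ with $F_1,F_2$ in disjoint nonempty sets of variables, then $X$ is singular.
\end{lemma}

\begin{proof}
If there were no such zero, the derivatives would form a regular sequence of forms of degree $d-1\ge2$.
They would then have no linear syzygy, contrary to Euler's identity.
For the second assertion, take such zeros for $F_1$ and $F_2$.
All derivatives of $F$ vanish on the line joining them, and this line meets $X$.
\end{proof}

\begin{proposition}\label{Wild}
If $X$ is smooth, $n\ge2$ and $p\mid d$, then $\#\Delta'(X)\le1$.
\end{proposition}

\begin{proof}
Let $[v],[w]\in\Delta'(X)$ be distinct.
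As $l\mid q-1$ and $d\ge4$, we have $q\ge3$.
If $\#U\ge3$, then all nonleading coefficients of $\phi_U$ have degree at least two.
So the coefficient of $t^{d-1}$ in $D_w$ vanishes, that is, $dF(w)=0$.

Put $U=U_v\cap w^\perp$, and suppose that $\#U\ge3$.
Consider
$$F(x+sv+tw)=F(x+tw)+D_v(x+tw,s).$$
The first summand has no term linear in $x$.
The second is a constant times a product of factors $\phi_U(s-\lambda(w)t-\lambda(x))$, and these have no such term either.
So $dF$ vanishes on the line through $[v]$ and $[w]$, and $X$ is singular.

Hence $\#U\le2$, and Lemma \ref{Pair} applies.
If $r>2$, then the $\FF_r$-space $U$ is zero, and $M=U_v+U_w$ has dimension two.
By \eqref{dickson}, $F=c_v\delta_M+H$ with $H$ constant along $v$ and $w$.
This contradicts Lemma \ref{Critical}.

If $r=2$, then $d=4$, $U=\{0,y\}$ and $\beta=1$.
We may take $c_v=c_w=1$.
Choose coordinates $x_0,x_1,y,z_1,\dots,z_{n-1}$ such that $v,w$ are the first two coordinate vectors, $U_v=U+\FF_2x_1$ and $U_w=U+\FF_2x_0$.
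Then
\begin{align*}
F&=\phi_U(x_0)^2+\phi_U(x_0)\phi_U(x_1)+\phi_U(x_1)^2+H(y,z)\\
&\equiv(x_0^2+x_0x_1+x_1^2)^2+H(0,z)\pmod y.
\end{align*}
By Lemma \ref{Critical}, the derivatives of $H(0,z)$ vanish at some $z^0\ne0$.
On the plane $\{y=0,\ z\in Kz^0\}$, all derivatives of $F$ except $\partial F/\partial y$ vanish.
The equations $F=\partial F/\partial y=0$ have a solution in this plane, so $X$ is singular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Smooth}]
A smooth hypersurface with $n\ge2$ and $d\ge3$ has only finitely many linear automorphisms (\cite{MM}).
So $\GG$ is finite, and both cases (i) follow from Theorem \ref{Bound}.
Assume from now on that $d-1$ is not a power of $p$.

The bound in (1)(ii) is Proposition \ref{Wild}.
If $p\nmid d$, then Theorem \ref{Blocks} shows that all outer blocks are points, and that there are at most $n+2$ of them.
If there are $n+2$, the forms $a$ of \eqref{one} are coordinates in which $F$ is diagonal.
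The Fermat hypersurface attains the bound, so (1)(iii) is proved.

For a flat adjacent inner pair, the part of $F(x+sv+tw)$ linear in $x$ is $C(x)f(s,t)$, with $f$ as in \eqref{f}.
Then $X$ is singular at the zeros of $f$.
So inner blocks of types (L), (O), (U) do not occur, and Lemma \ref{Critical} excludes type (A).
Thus each inner block is a point or has type (T).
Choose one point $[v_i]$ in each block.
These points are independent.
Their span lies in $X$, by \eqref{sum} and $A_{v_i}(v_j)=0$.
A linear subspace of $X$ has dimension at most $n/2$, so there are at most $\lfloor n/2\rfloor+1$ blocks.
This gives the bounds in (2).

It remains to attain the bounds.
For (2)(ii), take a sum of $\lfloor n/2\rfloor+1$ copies of $X_1X_0^3+X_1^4$ in disjoint variables, and add the fourth power of one more variable if $n$ is odd.
For (1)(ii) put $g=1$, and for (2)(iii) put $g=\lfloor n/2\rfloor+1$.
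Use coordinates $x_1,\dots,x_g,y_1,\dots,y_{n+2-g}$.
Let $\Phi_i=x_i^q-y_i^{q-1}x_i$ if $q>1$ and $\Phi_i=x_i$ if $q=1$, and take
$$F=\sum_{i=1}^gy_i^{\,d-m}\Phi_i^l+H(y)$$
with $H$ general.
The first $g$ coordinate points lie in $\GG$, once $X$ is known to be smooth.
No point with $y=0$ is singular on $X$.
The equations $\partial F/\partial x_i=0$ do not involve $H$, and they define a set of dimension $n+1-g$.
At a point of this set with $y\ne0$, being singular prescribes the first jet of $H$ on $\PP^{n+1-g}$.
This amounts to $n+2-g$ independent conditions on $H$.
So $X$ is smooth for general $H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cancel}]
Let $F=X_0^d+H_1$.
The point $(1:0:\dots:0)$ is an outer Galois point, and $Y_1$ is the section of $X$ by the hyperplane fixed pointwise by its group.
So it suffices to show that the linear automorphisms of $F$ act transitively on $\Delta'(X)$.

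Let $[v],[w]\in\Delta'(X)$ be distinct, with $F(v)=F(w)=1$.
If they are not adjacent, then $F=a^d+a'^d+H$ with $H$ constant along $v$ and $w$, and we interchange $a$ and $a'$.
If they are adjacent, their block has type (U) with $U=0$, and we may take $v,w\in\Lambda$.
After multiplying $w$ by a $d$-th root of unity, we have $h(w,v)\ne1$.
Put $u=w-v$, so that $a_u(v)\ne0$.
The map $g(x)=x+a_u(x)u/a_u(v)$ sends $v$ to $w$.
By \eqref{U}, $F\circ g-F$ is a constant multiple of $a_u^d$.
It vanishes at $v$, so it is zero.
Finally, $g$ is invertible because $X$ is not a cone.
\end{proof}

\section{Examples}
Suppose that $X$ is not a cone, $\GG$ is infinite and $m$ is not a power of $p$.
By Theorem \ref{Blocks} some block is infinite, and it has type (O), (U) or (A).
This proves the necessity in Theorem \ref{Infinite}(1) and (2).
The first two examples prove the rest of that theorem.

\begin{example}[Infinitely many Galois points]
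Let $m\in\mathcal E$.
If $q>1$, put $\phi(t)=t^q-y^{q-1}t$ and $\psi_i=x_i^q-y^{q-1}x_i'$.
If $q=1$, put $\phi(t)=t$ and $\psi_i=x_i$.
According as $l=1$, $l=2$ or $l=r+1$, let $F_0$ be
$$\psi_1,\qquad\phi(x_0)^2+2y^q\psi_1,\qquad\text{or}\qquad\phi(x_0)^{r+1}+y^{qr}\psi_1+y^q\psi_2^r.$$
In the first case, the vector $(x_1,x_1')=(1,\gamma^{q-1})$ has $D_v=t^q-(\gamma y)^{q-1}t$ for each $\gamma\in K^*$.
For the other cases, note that $\phi(\gamma y)\in Ky^q$.
Also, for any $\beta\in K$ there is a vector in the variables of $\psi_i$ other than $y$, along which $\psi_i$ increases by $\beta\phi(t)$.
So for each $\gamma\in K$ there is a vector with
$$D_v=\phi(x_0+\gamma y+t)^l-\phi(x_0+\gamma y)^l.$$
In every case, infinitely many distinct monic polynomials $D_v$ split into distinct linear factors.
Multiplying $F_0$ by a new variable gives the corresponding inner examples, of degree $m+1$.
If $d$ is a power of $p$, we also take $F_0=X_1X_0^{d-1}+X_2^d$, for which \eqref{affine2} has solutions with infinitely many values of $A(u)$.

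Add to $F_0$ the equation of a smooth surface of the same degree, in four new variables.
The derivatives of that equation have a zero set of dimension at most one in $K^4$.
So the singular locus of the new hypersurface has codimension at least three in the ambient space, and the hypersurface is normal.
If it is a cone, replace it by its base; this does not change the polynomials $D_v$.
The result is normal, is not a cone, and has infinitely many Galois points of the required kind.
\end{example}

\begin{example}[A prescribed set of outer Galois points]
Let $d=q=p^e\ge4$, and let $Z$ be an affine algebraic set with at least two points.
For $z\in K^j$ put $u_z=y_0+\sum z_iy_i$.
Then
$$u_z^{q-1}=\prod_{0\le k<e}\Bigl(y_0^{p^k}+\sum_iz_i^{p^k}y_i^{p^k}\Bigr)^{p-1}.$$
The span of its coefficients, as polynomials in $z$, contains all polynomials of degree at most two if $p$ is odd.
If $p=2$, it contains $1$, $z_i$, $z_i^2$ and $z_iz_k^2$.

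Embed $Z$ in an affine space as an intersection of quadrics.
If $p=2$, adjoin the coordinates $z_i'=z_i^2$, replace each quadric by its square, and write $z_i^2z_k^2$ as $z_i'z_k^2$.
In either case $Z$ is now cut out by linear combinations of the coefficients of $u_z^{q-1}$.
So, if $W$ is the span of the $u_z^{q-1}$ with $z\in Z$, then $u_z^{q-1}\in W$ if and only if $z\in Z$.

Let $Y$ be the span of the $u_z$ with $z\in Z$, so that $\dim Y\ge2$.
Let $\ell(w)$ be the coefficient of $y_0^{q-1}$ in $w\in W$.
On $V=W\oplus Y^*$ define
$$F(w,y)=\ell(w)^q-w(y).$$
The singular locus lies in $\{y=0,\ \ell=0\}$, so $X$ is normal.
For $v=(w',\eta)$, the part involving $w$ of the coefficient of $t^{q-1}$ in $D_v$ is $-w(\eta)$.
If $D_v=0$ or $[v]\in\Delta'(X)$, then $D_v$ is additive in $t$, and hence $\eta=0$.
In that case
$$D_v=\ell(w')^qt^q-w'(y)t.$$
Thus $X$ is not a cone.
Normalize $\ell(w')=1$.
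Then $D_v$ splits exactly when $w'$ is the $(q-1)$-th power of a linear form, that is, when $w'=u_z^{q-1}$ with $z\in Z$.
The map $z\mapsto u_z^{q-1}$ is an embedding, since the coefficient of $y_0^{q-2}y_i$ is $-z_i$.
Therefore $\Delta'(X)\cong Z$.
\end{example}

\begin{example}[Smooth hypersurfaces of symplectic type]
Let $p=2$, $r=2^e\ge4$, $g\ge1$ and $c\in K\setminus\FF_2$.
Define $X\subset\PP^{2g}$ by
$$F=\sum_{i=1}^g\Theta(x_i,y_i)+cz^{r+1}.$$
We have $\partial F/\partial x_i=y_i^r+y_iz^{r-1}$ and $\partial F/\partial y_i=x_i^r+x_iz^{r-1}$.
At a common zero we may take $z=1$ and $x_i,y_i\in\FF_r$.
There $F=c+\sum{\rm Tr}_{\FF_r/\FF_2}(x_iy_i)\ne0$, so $X$ is smooth.
The coordinate vectors of the hyperplane $z=0$ have the standard form \eqref{S}.
By the proof of Lemma \ref{Span}, all $(r^{2g}-1)/(r-1)$ $\FF_r$-rational points of this hyperplane are inner Galois points.
Two of them are adjacent exactly when they are not orthogonal for the standard symplectic form.
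For $g=1$ these are the curves of \cite[Theorem 1]{F1}.
\end{example}

\end{document}
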